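# Short proofs of the induction and absorption theorems for Fell bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferraro proved that every representation of the restriction of a Fell bundle to a closed subgroup can be induced, answering a question of Fell. He also proved an absorption principle for the induced representations. We give short, self-contained proofs of both theorems in full generality. The first reduces to computing the powers of one operator matrix. The second reduces to a change of variable in a convolution integral.

## 1. The theorems

Let $G$ be a locally compact Hausdorff group and $H$ a closed subgroup, both with left Haar measures. The modular function $\Delta$ of $G$ satisfies $\int F(xt)\,dx=\Delta(t)^{-1}\int F(x)\,dx$. Put
$$\delta(h)=\big(\Delta(h)/\Delta_H(h)\big)^{1/2}\qquad(h\in H).$$
Inner products are linear in the second variable.

Let $\mathcal B=\{B_s\}_{s\in G}$ be a Banach \*-algebraic bundle [FD, VIII.3], and let $\mathcal B_H=\{B_h\}_{h\in H}$. The bundle is a *Fell bundle* if, for all $b\in\mathcal B$, we have $\|b^*b\|=\|b\|^2$ and $b^*b\ge0$ in $B_e$. We assume neither saturation nor separability.

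A *representation* of $\mathcal B$ on a Hilbert module $Y$ is a map $T$ from $\mathcal B$ to the adjointable operators $\mathbb B(Y)$ that is fibrewise linear, multiplicative, \*-preserving and strongly continuous. If $U$ is a unitary representation of $G$, then $T\otimes U$ sends $b\in B_s$ to $T(b)\otimes U(s)$.

Let $C_c(\mathcal B)$ denote the compactly supported continuous sections. For $f,g\in C_c(\mathcal B)$ and $b\in B_s$, define $\langle f,g\rangle\in C_c(\mathcal B_H)$ and $bf\in C_c(\mathcal B)$ by
$$\langle f,g\rangle(h)=\delta(h)\int_G f(x)^*g(xh)\,dx,\qquad (bf)(x)=b\,f(s^{-1}x).\tag{1}$$

Given a representation $S$ of $\mathcal B_H$ on $X$, Fell's induced representation $\operatorname{Ind}_H^{\mathcal B}S$ acts by $f\otimes\xi\mapsto bf\otimes\xi$ on the Hausdorff completion of $C_c(\mathcal B)\odot X$ for the form
$$\langle f\otimes\xi,\,g\otimes\eta\rangle=\langle\xi,\,S(\langle f,g\rangle)\eta\rangle.\tag{2}$$
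Here $S$ also denotes the integrated form. The problem is whether (2) is positive. For the trivial line bundle the construction gives the usual $\operatorname{Ind}_H^G$.

**Theorem A (induction; [F1, Theorem 3.8 and §4]).** *Let $\mathcal B$ be a Banach \*-algebraic bundle and $S$ a representation of $\mathcal B_H$ on a Hilbert space $X$. The following are equivalent.*

- (i) *$S$ is $\mathcal B$-positive: $S(\langle f,f\rangle)\ge0$ for all $f\in C_c(\mathcal B)$.*
- (ii) *The matrix $[S(b_i^*b_j)]$ is positive whenever $b_1,\dots,b_n\in\mathcal B$ lie over a single coset $xH$.*
- (iii) *$S(b^*b)\ge0$ for all $b\in\mathcal B$.*

*If $\mathcal B$ is a Fell bundle, these conditions always hold. In that case $C_c(\mathcal B)$ completes to a Hilbert $C^*(\mathcal B_H)$-module $L^2_H(\mathcal B)$, and left convolution extends to a \*-homomorphism*
$$q_H\colon C^*(\mathcal B)\to\mathbb B(L^2_H(\mathcal B)).$$
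*Every representation $S$ of $\mathcal B_H$ on a Hilbert module can then be induced, and $\operatorname{Ind}_H^{\mathcal B}S=q_H\otimes_S1$.*

**Theorem B (absorption; [F1, Theorem 5.3]).** *Let $T$ be a representation of a Fell bundle $\mathcal B$ on $Y$, and let $V$ be a unitary representation of $H$ on $Z$. Here $Y$ and $Z$ are Hilbert modules over arbitrary C\*-algebras. For $t\in G$ put $H_t=tHt^{-1}$ and $V_t(tht^{-1})=V(h)$, and let*
$$\pi=T\otimes\operatorname{Ind}_H^GV,\qquad \rho_t=\operatorname{Ind}_{H_t}^{\mathcal B}\big(T|_{\mathcal B_{H_t}}\otimes V_t\big).$$
*Then*
$$\|\pi(a)\|=\sup_{t\in G}\|\rho_t(a)\|\qquad\text{for all }a\in C^*(\mathcal B).$$

### Background used

Besides the continuous functional calculus and the completion and tensor products of Hilbert modules [L], we use three foundational facts.

- **(a)** Every $b\in\mathcal B$ is a value of some section in $C_c(\mathcal B)$ [FD, II.13].
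- **(b)** A representation $T$ is contractive, and $T(f)\xi=\int T(f(s))\xi\,ds$ extends to a \*-homomorphism on the enveloping C\*-algebra $C^*(\mathcal B)$ of $L^1(\mathcal B)$. For a Fell bundle, every nondegenerate Hilbert space representation of $C^*(\mathcal B)$ arises in this way [FD, VIII.11–13].
- **(c)** The formula $(fv)(x)=\int_H\delta(h)f(xh)v(h^{-1})\,dh$ makes $C_c(\mathcal B)$ a right $C_c(\mathcal B_H)$-module, with $\langle f,gv\rangle=\langle f,g\rangle*v$ and $\langle f,g\rangle^*=\langle g,f\rangle$. These identities are changes of variable [FD, XI.8.4].

## 2. Earlier proofs and what is new

**Theorem A.** Fell proved (i)⇔(ii) [FD, XI.8.9]. He also proved positivity for saturated Fell bundles and asked whether saturation is needed [FD, XI.11.10].

Ferraro's answer [F1] has four steps.

1. Make the matrices with $(i,j)$ entry in $B_{t_i^{-1}t_j}$ into a C\*-algebra, using [AF, Lemma 2.8] or a fibrewise isometric representation of $\mathcal B$.
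2. Prove that $[b_i^*b_j]$ is positive in this algebra.
3. Apply $S$ to the entries of its square root.
4. Pass from Fell bundles to Banach \*-algebraic bundles by a reduction due to Fell.

The later paper [F2, §2] keeps this plan and proves step 2 by representing the matrix algebra faithfully on a Hilbert $B_e$-module. W. He [He] gave a different proof, based on the equivalence of every Fell bundle with a saturated one. Ferraro's is the simplest earlier proof I know.

The new argument is the paragraph in §3.1, which replaces all four steps. It needs no auxiliary C\*-algebra, no representation of the whole bundle and no reduction to Fell bundles. It does not even use the norm of $\mathcal B$. Its last step, testing an operator against its negative part, is a classical C\*-algebra device.

Sections 3.2–3.4 prove the remaining assertions, for which [F1] and [F2] rely on Fell's induction theory. They use two standard devices from the theory of induced representations (compare [R]): a cut-off function and a square root.

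**Theorem B.** For saturated bundles and nondegenerate Hilbert space representations, Fell proved $\pi\cong\rho_e$ [FD, XI.13.9]. Exel and Ng [EN] treated $H=\{e\}$ without saturation. The general theorem is due to Ferraro [F1], who returns to the absorption principle in [F2].

The proof in [F1] amplifies $\pi$ by $\ell^2(G)$, with $G$ made discrete, and embeds $\bigoplus_t\rho_t$ in the amplification. It then moves the range by an auxiliary translation action of $G$. Finally, it uses a density theorem for spaces of sections to show that the translates span a dense subspace.

We keep two ingredients of that proof, in unamplified form: the function model (4) and the isometries (5). The new ingredient is identity (7). It replaces the amplification, the auxiliary action and the density argument for the translates. It also makes the nondegeneracy hypothesis on $T$ in [F1] unnecessary.

The applications in [F1] to weak containment properties are not reproved here. One further statement of [F1], about systems of imprimitivity, needs a correction, which is given in §5. The proofs of Theorems A and B do not depend on that section.

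## 3. Proof of Theorem A

### 3.1. (iii) implies (ii)

Let $b_1,\dots,b_n$ lie over one coset, so that $b_i^*b_j\in\mathcal B_H$. Put
$$M=[S(b_i^*b_j)]\in\mathbb B(X^n),\qquad a=\sum_k b_kb_k^*\in B_e.$$
Both are self-adjoint. Matrix multiplication and induction on $m$ give
$$(M^{m+1})_{ij}=S(b_i^*a^mb_j)\qquad(m\ge0).$$
So for every real polynomial $r$, condition (iii) gives
$$\big(M\,r(M)^2\big)_{ii}=S\big((r(a)b_i)^*(r(a)b_i)\big)\ge0,$$
where the constant term of $r$ acts on $b_i$ as a scalar. Let $r$ converge to $r_0(z)=\min(z,0)$ uniformly on the spectrum of $M$. We find that the diagonal entries of $M\,r_0(M)^2=r_0(M)^3$ are $\ge0$. But $r_0(M)^3\le0$, so these entries vanish, and a negative operator matrix with zero diagonal is zero. Thus $r_0(M)=0$, which means $M\ge0$. ∎

### 3.2. (ii) implies (i)

For $\beta\in C_c(G)$ write $\beta^\flat(x)=\int_H\beta(xk)\,dk$. Every compact $C\subset G$ has a *cut-off*: a function $\beta\ge0$ in $C_c(G)$ with $\beta^\flat\le1$ everywhere and $\beta^\flat=1$ on $C$. Indeed, choose $\gamma\ge0$ in $C_c(G)$ with $\gamma^\flat\ge1$ on $C$, and put $\beta=\gamma/\max(1,\gamma^\flat)$.

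Fix $f\in C_c(\mathcal B)$ and $\xi\in X$, and let $\beta$ be a cut-off for $\operatorname{supp}f$. Put
$$\kappa_f(x,y)=\langle\xi,S(f(x)^*f(y))\xi\rangle\qquad(x^{-1}y\in H).$$
For each $x$, the function $(k,h)\mapsto\delta(k)\delta(h)\kappa_f(xk,xh)$ on $H\times H$ is continuous and compactly supported. By (ii) it is a positive definite kernel, so approximation by Riemann sums shows that its integral is nonnegative. Substituting $h\mapsto kh$ and then $x\mapsto xk^{-1}$, we get
$$\begin{aligned}
0&\le\int_G\beta(x)\int_H\int_H\delta(k)\delta(h)\,\kappa_f(xk,xh)\,dh\,dk\,dx\\
&=\int_G\Big(\int_H\beta(xk^{-1})\Delta_H(k)^{-1}dk\Big)\int_H\delta(h)\,\kappa_f(x,xh)\,dh\,dx\\
&=\langle\xi,S(\langle f,f\rangle)\xi\rangle.
\end{aligned}$$
The last equality holds because the bracket is $\beta^\flat(x)$, which equals $1$ on $\operatorname{supp}f$. ∎

### 3.3. (i) implies (iii)

Let $b\in B_t$, and use (a) to choose $g\in C_c(\mathcal B)$ with $g(t)=b$. Take $\varphi\ge0$ in $C_c(G)$ with $\varphi(t)>0$. Condition (i) for $f=\varphi g$ says that
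$$\int_H\int_G\delta(h)\varphi(x)\varphi(xh)\,\kappa_g(x,xh)\,dx\,dh\ge0.$$
Scale $\varphi$ so that the weight $\delta(h)\varphi(x)\varphi(xh)$ has integral $1$. As $\operatorname{supp}\varphi$ shrinks to $t$, the support of the weight shrinks to $(t,e)$. Hence $\langle\xi,S(b^*b)\xi\rangle=\kappa_g(t,t)\ge0$. ∎

### 3.4. Fell bundles

Now let $\mathcal B$ be a Fell bundle. Then (iii) holds for every $S$, because $b^*b\ge0$ in the C\*-algebra $B_e$. By (i) and (b), $\langle f,f\rangle\ge0$ in $C^*(\mathcal B_H)$. By (c), $C_c(\mathcal B)$ therefore completes to a Hilbert module $L^2_H(\mathcal B)$.

Left invariance in (1) gives $\langle bf,g\rangle=\langle f,b^*g\rangle$. With $d=(\|b\|^2-b^*b)^{1/2}$ in the unitization of $B_e$, we have
$$\|b\|^2\langle f,f\rangle-\langle bf,bf\rangle=\langle df,df\rangle\ge0.$$
So $f\mapsto bf$ extends to an operator $q_H(b)$ with adjoint $q_H(b^*)$ and norm at most $\|b\|$.

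If $f$ is supported in a compact set $C$, then estimating the $L^1$-norm of (1) gives
$$\|f\|\le m_C\|f\|_\infty,\qquad\text{where } m_C^2=\operatorname{vol}(C)\int_{H\cap C^{-1}C}\delta(h)\,dh.\tag{3}$$
The map $b\mapsto bf$ is continuous for the supremum norm, and locally in $b$ the supports stay in one compact set. By (3), $q_H$ is therefore a representation of $\mathcal B$, and its integrated form satisfies
$$q_H(g)f=\int_G g(s)f\,ds=g*f.$$

Finally, (2) is the inner product of the interior tensor product $L^2_H(\mathcal B)\otimes_SX$, and $q_H(b)\otimes1$ sends $f\otimes\xi$ to $bf\otimes\xi$. So $\operatorname{Ind}_H^{\mathcal B}S$ exists and equals $q_H\otimes_S1$. This completes the proof of Theorem A. ∎

## 4. Proof of Theorem B

Let $W=Y\otimes Z$. We write $T(b)$ and $V(h)$ for the commuting operators $T(b)\otimes1$ and $1\otimes V(h)$ on $W$.

**The function model.** The representation $\pi$ acts on $E=Y\otimes(L^2_H(G)\otimes_VZ)$. For $\varphi\in C_c(G)$, represent the tensor $\xi\otimes(\varphi\otimes\eta)$ by the function $x\mapsto\varphi(x)\,\xi\otimes\eta$. For finite sums $u,v$ of such functions and $b\in B_s$, definitions (1) and (2) read
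$$\langle u,v\rangle=\int_H\int_G\delta(h)\langle u(x),V(h)v(xh)\rangle\,dx\,dh,\qquad(\pi(b)u)(x)=T(b)u(s^{-1}x).\tag{4}$$
In particular, $\|u\|_E\le m_C\|u\|_\infty$ if $u$ is supported in $C$.

By a partition of unity, every $u\in C_c(G,W)$ is a uniform limit of such sums, with supports in one compact set. So every $u\in C_c(G,W)$ represents an element of $E$, and both (4) and the estimate remain valid. These elements are dense in $E$.

**Each $\rho_t$ embeds in $\pi$.** Give $H_t$ the Haar measure transported from $H$. This choice does not affect the unitary equivalence class of $\rho_t$. Conjugation by $t$ preserves the modular functions, and hence $\delta$. For $f\in C_c(\mathcal B)$ and $w\in W$, put
$$J_t(f\otimes w)(x)=\Delta(t)^{-1/2}\,T(f(xt^{-1}))\,w.\tag{5}$$
Substituting $x\mapsto xt$ in (4) gives
$$\langle J_t(f\otimes w),J_t(g\otimes w')\rangle=\int_H\int_G\delta(h)\big\langle w,\,T\big(f(x)^*g(x\,tht^{-1})\big)V(h)w'\big\rangle\,dx\,dh.$$
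This is the inner product (2) for $\rho_t$. So $J_t$ extends to an isometry from the module of $\rho_t$ into $E$.

By (4) and (5), $\pi(b)J_t(f\otimes w)=J_t(bf\otimes w)$. Integrating and passing to limits, we obtain
$$\pi(a)J_t=J_t\,\rho_t(a)\qquad(a\in C^*(\mathcal B)).\tag{6}$$
Hence $\ker\pi\subset\ker\rho_t$ for every $t$.

**Convolution is an integral of these embeddings.** Let $f\in C_c(\mathcal B)$ and $u\in C_c(G,W)$. The substitution $s=xt^{-1}$ gives
$$\int_GT(f(s))\,u(s^{-1}x)\,ds=\int_G\Delta(t)^{-1}\,T(f(xt^{-1}))\,u(t)\,dt\qquad(x\in G).$$
Regard the two integrands as functions of $x$. They are then continuous, compactly supported maps from $G$ to the Banach space of continuous $W$-valued functions supported in $(\operatorname{supp}f)(\operatorname{supp}u)$. This space maps boundedly into $E$. So in $E$ we have
$$\pi(f)u=\int_G\Delta(t)^{-1/2}\,J_t\big(f\otimes u(t)\big)\,dt.\tag{7}$$

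Suppose that $\rho_t(a)=0$ for all $t$. By (6), $\pi(a)$ annihilates the integrand in (7). Thus $\pi(a)\pi(f)=0$ for all $f\in C_c(\mathcal B)$. Letting $f\to a^*$ gives $\pi(a)=0$.

We have shown that $\pi$ and the \*-homomorphism $a\mapsto(\rho_t(a))_{t\in G}$ have the same kernel. Injective \*-homomorphisms of C\*-algebras are isometric, so $\|\pi(a)\|=\sup_t\|\rho_t(a)\|$. ∎

**Remark.** The integrand in (7) is continuous. The same proof therefore shows that the supremum may be taken over any dense subset of $G$.

## 5. Complement: systems of imprimitivity

A *system of imprimitivity* over $G/H$ is a pair of nondegenerate representations, $T$ of a Fell bundle $\mathcal B$ and $\psi$ of $C_0(G/H)$, on a Hilbert space $Y$, such that
$$T(b)\psi(c)=\psi\big(c(s^{-1}\,\cdot\,)\big)T(b)\qquad(b\in B_s).$$
It is asserted in [F1, §7.1] that $T$ is then weakly contained in a representation induced from $\mathcal B_H$, under a hypothesis that covers all open subgroups $H$. This is false as stated.

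**Example.** Let $G$ be the discrete free group on $x,y,t$. Put $K=\langle x,y\rangle$ and $H=t^{-1}Kt$, so that $H\cap K=\{e\}$. Let $B_s=\mathbb C$ for $s\in K$ and $B_s=0$ otherwise. Then $C^*(\mathcal B)=C^*(K)$.

Let $T$ be the trivial representation of $K$, and let $\psi(c)=c(tH)$. Since $K$ fixes $tH$, this is a system of imprimitivity. The only nonzero fibre of $\mathcal B_H$ is $B_e$, so every representation induced from $\mathcal B_H$ is a multiple of the regular representation of $K$. None of these weakly contains $T$, because $K$ is not amenable.

The assertion becomes true once the conjugates of $H$ are allowed. Let $\lambda=\operatorname{Ind}_H^G1$, acting on a Hilbert space $L$. The hypothesis of [F1, §7.1], applied to the trivial line bundle, implies that $\lambda|_H$ weakly contains the trivial representation. Equivalently:

**(D)** For every compact $D\subset H$ and $\varepsilon>0$ there is a unit vector $\eta\in L$ with $\|\lambda(h)\eta-\eta\|\le\varepsilon$ for all $h\in D$.

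**Proposition.** *Assume (D), and let $(T,\psi)$ be a system of imprimitivity over $G/H$. Then*
$$\|T(a)\|\le\sup_{t\in G}\big\|\operatorname{Ind}_{H_t}^{\mathcal B}(T|_{\mathcal B_{H_t}})(a)\big\|\qquad(a\in C^*(\mathcal B)).$$
*In particular, the assertion of [F1] is correct when $H$ is normal.*

*Proof.* By Theorem B, it suffices to show that $\|T(f)\|\le\|(T\otimes\lambda)(f)\|$ for $f\in C_c(\mathcal B)$.

For $\zeta\in C_c(G/H,L)$ define $\Psi(\zeta)\colon Y\to Y\otimes L$ by $\Psi(c(\cdot)\eta)\xi=\psi(c)\xi\otimes\eta$, extended by linearity and continuity. This is legitimate because $\Psi(\zeta)^*\Psi(\zeta')=\psi(\langle\zeta,\zeta'\rangle)$, with the pointwise inner product, so that $\|\Psi(\zeta)\|\le\|\zeta\|_\infty$.

Put $(s\zeta)(xH)=\lambda(s)\zeta(s^{-1}xH)$. Covariance gives $(T(b)\otimes\lambda(s))\Psi(\zeta)=\Psi(s\zeta)T(b)$ for $b\in B_s$. Hence
$$\Psi(\zeta)^*\,(T\otimes\lambda)(f)\,\Psi(\zeta)=\int_G\psi(\langle\zeta,s\zeta\rangle)\,T(f(s))\,ds.\tag{8}$$

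Fix $\varepsilon>0$ and $c\in C_c(G/H)$ with $0\le c\le1$. Choose a compact $C_0\subset G$ whose image in $G/H$ contains $\operatorname{supp}c$. Let $\beta$ be a cut-off for $C=C_0\cup(\operatorname{supp}f)^{-1}C_0$. Take $\eta$ as in (D) for $D=H\cap C^{-1}\operatorname{supp}\beta$, and set
$$\zeta(xH)=\int_H\beta(xh)\,\lambda(xh)\eta\,dh.$$
Then $\|\zeta\|_\infty\le1$, and $\|\zeta(xH)-\lambda(x)\eta\|\le\varepsilon$ for $x\in C$.

For $x\in C_0$ and $s\in\operatorname{supp}f$, both $\zeta(xH)$ and $(s\zeta)(xH)$ are thus within $\varepsilon$ of the unit vector $\lambda(x)\eta$. So $|\langle\zeta,s\zeta\rangle-1|\le2\varepsilon$ on $\operatorname{supp}c$. Multiplying (8) on the left by $\psi(c)$ gives
$$\|\psi(c)T(f)\|\le\|(T\otimes\lambda)(f)\|+2\varepsilon\|f\|_1.$$
Now let $\varepsilon\to0$, and let $\psi(c)\to1$ strongly. ∎

## References

[AF] F. Abadie and D. Ferraro, *Equivalence of Fell bundles over groups*, J. Operator Theory 81 (2019), 273–319.

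[EN] R. Exel and C.-K. Ng, *Approximation property of C\*-algebraic bundles*, Math. Proc. Cambridge Philos. Soc. 132 (2002), 509–522.

[FD] J. M. G. Fell and R. S. Doran, *Representations of \*-Algebras, Locally Compact Groups, and Banach \*-Algebraic Bundles*, Vols. 1 and 2, Academic Press, 1988.

[F1] D. Ferraro, *Induction, absorption and weak containment of \*-representations of Banach \*-algebraic bundles*, arXiv:2009.01064.

[F2] D. Ferraro, *Cross-sectional C\*-algebras associated to subgroups*, arXiv:2312.02370.

[He] W. He, *The Bridge Lemmas between Equivalent Fell Bundles and its Applications*, arXiv:2108.05003.

[L] E. C. Lance, *Hilbert C\*-Modules*, London Math. Soc. Lecture Note Series 210, Cambridge University Press, 1995.

[R] M. A. Rieffel, *Induced representations of C\*-algebras*, Advances in Math. 13 (1974), 176–257.
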